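\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

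\begin{document}

\title[Double cosets and the complex crown]
{Linearization of $K_\C$-double cosets over the complex crown and an exact convexity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/K$ be a Riemannian symmetric space of the non-compact type. For any two $G$-orbits in its complex crown we show that the $K_\C$-double cosets occurring as relative positions are exactly those given by a linear model in $\fp_\C$. It follows that the convexity inclusion conjectured by Kr\"otz and Otto, and proved by Kr\"otz, is an equality on the level of invariants, and that this equality extends to pairs of orbits. We also determine which closed double cosets occur, and obtain sharp bounds for analytically continued spherical functions.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=G/K$ be a Riemannian symmetric space of the non-compact type, $\fg=\fk+\fp$ the Cartan decomposition and $\fa\subseteq\fp$ a maximal abelian subspace, with root system $\Sigma$ and Weyl group $\cW$. The {\it complex crown} of $X$, introduced by Akhiezer and Gindikin \cite{AG}, is the domain
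\begin{equation}\label{crown}
\Xi=G\exp(i\Omega)K_\C/K_\C,\qquad
\Omega=\{Y\in\fa:\ |\alpha(Y)|<\tfrac{\pi}{2}\ \ \forall\alpha\in\Sigma\},
\end{equation}
in $X_\C=G_\C/K_\C$. Its position relative to the complexified Iwasawa decomposition is known precisely: by the complex convexity theorem (cf.\ \cite{GK}, \cite{KO2}) the imaginary part of the logarithm of the $A_\C$-component maps $G\exp(iY)$ onto $\conv(\cW Y)$, for every $Y\in\Omega$.

Spherical functions and the heat kernel continue to functions which are constant on $K_\C$-double cosets (cf.\ \cite{KS}, \cite{KOS}). To study them one needs to know which double cosets are met by $G\exp(iY)$. The associated invariant kernels on $\Xi\times\Xi$ lead to the same question for $\exp(iY_1)G\exp(iY_2)$, the set of relative positions of two $G$-orbits in the crown.

Kr\"otz and Otto \cite[Th.\ 4.1]{KO1} proved the inclusion
\begin{equation}\label{old}
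G\exp(iY)\cap K_\C A_\C K_\C\subseteq K_\C A\exp(i\conv(\cW Y))K_\C\qquad(Y\in\Omega)
\end{equation}
for $G=SL(2,\R)$, checked it for the Lorentz groups, and conjectured it in general. Kr\"otz \cite{K} then proved the conjecture by estimating spherical functions for large parameters. More is known for complex matrices. Horn and Steinberg \cite{HS} found the exact range of the eigenvalues of a matrix whose unitary part has given spectrum. Wang, Chen, Khong and Qiu \cite[Th.\ 6.2]{WCKQ} proved a majorization for the arguments of the eigenvalues of a product of two sectorial matrices.

The inclusion (\ref{old}) does not say which of the double cosets on the right are attained, and in general not all of them are. Nor does it distinguish between non-closed double cosets with the same invariants. Our main result reduces all such questions to the Lie algebra. Write $K.Y$ for the adjoint orbit of $Y$.

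\medskip\noindent{\bf Theorem 3.1.} {\it Let $G$ be semisimple and $Y_1,Y_2\in\Omega$. Then
$$K_\C\exp(iY_1)\,G\exp(iY_2)K_\C=K_\C\exp\bigl(\fp+i(K.Y_1+K.Y_2)\bigr)K_\C .$$
In particular, $K_\C G\exp(iY)K_\C=K_\C\exp(\fp+iY)K_\C$ for all $Y\in\Omega$.}

\medskip In fact a single diffeomorphism realizes these identities for all $Y_1,Y_2$ at once. To state the consequences for convexity, let $P$ be the logarithmic middle projection of the complexified polar decomposition. It takes values in $(\fa+2i\Omega)/\cW$ and is defined on non-closed double cosets as well (cf.\ Section 2). For $Z\in\fa_\C$ let $\pr_Z$ be the orthogonal projection of $\fp$ onto the centralizer of $Z$ in $\fp$.

\medskip\noindent{\bf Theorem 4.1.} {\it Let $Y_1,Y_2\in\Omega$ be dominant. Then
$$P\bigl(\exp(iY_1)G\exp(iY_2)\bigr)=\bigl(\fa+i\conv(\cW(Y_1+Y_2))\bigr)/\cW .$$
The double cosets in $K_\C A_\C K_\C$ which meet $\exp(iY_1)G\exp(iY_2)$ are precisely the sets $K_\C\exp(Z)K_\C$ with $Z\in\fa_\C$ and $\im Z\in\pr_Z(K.Y_1+K.Y_2)$.}

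\medskip The inclusion ``$\subseteq$'' for $Y_1=0$ is the theorem of \cite{K}, which we do not use. For $G=SL(n,\C)$, the first assertion with $Y_1=0$ is contained in \cite{HS}, and ``$\subseteq$'' for two orbits is contained in \cite{WCKQ}. To our knowledge Theorem 3.1, the equality for general $G$ (already for $Y_1=0$) and the description of the closed double cosets are new.

Theorem 3.1 is proved by integrating a vector field which rescales the $G$-orbits and the double cosets simultaneously. Deforming a group product into a sum by such a flow is the method of Kashiwara and Vergne \cite{KV}, developed for symmetric spaces by Rouvi\`ere \cite{R}. A related deformation is applied to singular values of products in \cite{AMW}. What has to be shown here is that a suitable field exists on the whole crown and that its flow is complete.

In Section 5 we compute the maximum modulus of a positive definite spherical function on $\exp(iY_1)G\exp(iY_2)$. Section 6 contains a two-sided estimate for the real part of $P$.

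\section{Notation and preliminaries}

Let $\fg=\fk+\fp$ be a real semisimple Lie algebra with Cartan involution $\theta$, and let $\fa,\Sigma,\cW,\Omega$ be as above. Fix a positive system $\Sigma^+$; elements of the corresponding closed chamber are called {\it dominant}. Let $G_\C$ be the simply connected group with Lie algebra $\fg_\C$, and let $G,K,K_\C,A,A_\C$ be the usual analytic subgroups. We extend $\theta$ holomorphically to $G_\C$. Its fixed point group is connected, hence equal to $K_\C$. We abbreviate $e^\xi=\exp\xi$ and $g.\xi=\Ad(g)\xi$. The set
$$\hat\Omega=K.\Omega=\{\xi\in\fp:\ \operatorname{spec}(\ad\xi)\subseteq(-\tfrac\pi2,\tfrac\pi2)\}$$
is open and convex in $\fp$.

The Killing form $B$ is an inner product on $\fp$, and $\langle\cdot,\cdot\rangle$ denotes its Hermitian extension to $\fp_\C$. Thus
\begin{equation}\label{killing}
\re B(\zeta,\zeta)=|\re\zeta|^2-|\im\zeta|^2=|\zeta|^2-2|\im\zeta|^2\qquad(\zeta\in\fp_\C).
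\end{equation}
We use the following facts from \cite{KR}. The semisimple part of any $\zeta\in\fp_\C$ is $K_\C$-conjugate to some $Z\in\fa_\C$, unique up to $\cW$. The resulting map
$$\chi:\fp_\C\to\fa_\C/\cW$$
is a morphism of affine varieties. If $Z$ is {\it regular}, i.e.\ no root vanishes on $Z$, then the fiber of $\chi$ over $Z$ is $K_\C.Z$. The union of these fibers is Zariski open.

Let $U\subseteq G_\C$ be the compact form with Lie algebra $\fk+i\fp$, and let $g\mapsto g^*$ be the antiholomorphic anti-automorphism with $u^*=u^{-1}$ on $U$. For $g\in G$ one has $g^*=\theta(g)^{-1}$. Choose a maximal abelian subspace $\fh\supseteq\fa$ of $i\fk+\fp$. Let $\Delta$ be the root system of $(\fg_\C,\fh_\C)$, ordered compatibly with $\Sigma^+$, and let $N^\pm$ be the corresponding maximal unipotent subgroups of $G_\C$. Define $\Omega_\fh\subseteq\fh$ as in (\ref{crown}), with $\Delta$ in place of $\Sigma$.

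The complexification of $G_\C/U$ is $G_\C$, with the action $x\mapsto gxg^*$. Hence the complex convexity theorem for the real group $G_\C$ (cf.\ \cite{GK}, \cite[\S3]{KO2}) gives
\begin{equation}\label{cc}
ge^{2i\xi}g^*\in N^\pm\exp(\fh+2i\Omega_\fh)N^\mp\qquad(g\in G_\C,\ \xi\in\hat\Omega)
\end{equation}
for both choices of sign. We use this to define a logarithm. Put
$$\cU=\{\zeta\in\fg_\C:\ |\im z|<\pi\ \ \forall z\in\operatorname{spec}(\ad\zeta)\},
\qquad \cE=\exp(\cU\cap\fp_\C)K_\C,$$
and note that $\cU\cap\fa_\C=\fa+2i\Omega$.

\begin{lemma}\label{log}
\begin{enumerate}
\item The map $\zeta\mapsto e^{2\zeta}$ is a biholomorphism of $\cU$ onto an open subset of $G_\C$.
\item The set $\cE$ is open and $K_\C$-bi-invariant. The formula $\Log(e^\zeta k)=\zeta$ defines a holomorphic map $\cE\to\cU\cap\fp_\C$, and $\Log(k_1xk_2)=k_1.\Log x$ for $k_1,k_2\in K_\C$.
\item $e^{i\xi_1}Ge^{i\xi_2}\subseteq\cE$ for all $\xi_1,\xi_2\in\hat\Omega$.
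\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\zeta\in\cU$ the operator $2\ad\zeta$ has no eigenvalue in $2\pi i\mathbb Z\setminus\{0\}$, so the map is locally biholomorphic. Suppose that $e^{2\zeta}=e^{2\zeta'}$. The map is constant along the curve $t\mapsto e^{t\zeta'}.\zeta$, whence $[\zeta,\zeta']=0$. By uniqueness of the Jordan decomposition, $\zeta$ and $\zeta'$ have the same nilpotent part. Their semisimple parts commute and may be assumed to lie in $\fh_\C$. As $G_\C$ is simply connected, they differ by $i\pi\gamma$ with $\gamma$ in the coroot lattice. So the open set $\{y\in\fh:|\beta(y)|<1\ \forall\beta\in\Delta\}$ meets its translate by $\gamma$. Up to walls, this set is the union of the Weyl group conjugates of the fundamental alcove. The affine Weyl group acts freely on the alcoves, so $\gamma=0$.

(2) Suppose that $x\theta(x)^{-1}=e^{2\zeta}$ with $\zeta\in\cU$. Since $\theta$ inverts this element, (1) gives $\theta\zeta=-\zeta$. Then $e^{-\zeta}x$ is fixed by $\theta$, so it lies in $K_\C$. Thus $\cE=\{x:x\theta(x)^{-1}\in\exp(2\cU)\}$ and $e^{2\Log x}=x\theta(x)^{-1}$. The assertions now follow from (1).

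(3) Let $x=e^{i\xi_1}ge^{i\xi_2}$. Then $x\theta(x)^{-1}$ is conjugate to $s_2s_1^{-1}$, where $s_1=e^{-2i\xi_1}$ and $s_2=ge^{2i\xi_2}g^*$. Every element of $G_\C$ lies in a Borel subgroup and $U$ is transitive on these subgroups. Hence $us_2s_1^{-1}u^{-1}=nt$ for some $u\in U$, $n\in N^+$ and $t\in\exp\fh_\C$. By (\ref{cc}) we have $us_ju^{-1}\in N^+e^{2Z_j}N^-$ with $Z_j\in\fh+i\Omega_\fh$. Uniqueness of the factorization in the big cell gives $t=e^{2(Z_2-Z_1)}$, and $Z_2-Z_1\in\cU$.

The semisimple part of $nt$ is conjugate to $t$. So the Jordan decomposition of $x\theta(x)^{-1}$ has the form $e^{2\zeta_s}e^{2\zeta_n}$ with $\zeta_s\in\cU$ semisimple and $\zeta_n$ nilpotent. The fixed space of $\Ad(e^{2\zeta_s})$ contains $\zeta_n$ and equals $\ker\ad\zeta_s$. Therefore $x\theta(x)^{-1}=e^{2(\zeta_s+\zeta_n)}$ with $\zeta_s+\zeta_n\in\cU$.
\end{proof}

The {\it middle projection} is the holomorphic $K_\C$-bi-invariant map
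$$P=\chi\circ\Log:\ \cE\to(\fa+2i\Omega)/\cW .$$
If $x\in\cE\cap K_\C A_\C K_\C$, then $x\theta(x)^{-1}$ is semisimple and so is $\Log x$. In this case $x\in K_\C e^ZK_\C$ for every representative $Z$ of $P(x)$.

\section{Linearization of the double $K_\C$-cosets}

Let $D=\hat\Omega\times\fp\times\hat\Omega$. For $p=(\xi_1,H,\xi_2)\in D$ we set
$$m(p)=e^{i\xi_1}e^He^{i\xi_2},\qquad L(p)=\Log m(p),\qquad \ell(p)=H+i(\xi_1+\xi_2).$$
By Lemma \ref{log} the map $L:D\to\fp_\C$ is smooth. It satisfies $L(0,H,0)=H$, and its differential at $0$ is $\ell$.

\begin{theorem}\label{lin}
There are a diffeomorphism $\Psi$ of $D$ and a smooth map $\kappa:D\to K_\C$ such that
\begin{equation}\label{psi}
\Psi(p)\in\{\xi_1\}\times\fp\times K.\xi_2\qquad\text{and}\qquad L(\Psi(p))=\kappa(p).\ell(p)
\end{equation}
for all $p=(\xi_1,H,\xi_2)\in D$. Consequently, for $Y_1,Y_2\in\Omega$ the set $\fp+i(K.Y_1+K.Y_2)$ lies in $\cU$, and
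\begin{equation}\label{main}
K_\C\,e^{iY_1}Ge^{iY_2}K_\C=K_\C\exp\bigl(\fp+i(K.Y_1+K.Y_2)\bigr)K_\C .
\end{equation}
\end{theorem}

The proof needs two lemmas. The first one provides the vector field.

\begin{lemma}\label{field}
There are smooth maps $a:D\to\fk$, $h:D\to\fp$ and $c:D\to\fk_\C$, all vanishing at $0$, such that the vector field
$V(p)=(\xi_1,\ h(p),\ \xi_2+[a(p),\xi_2])$
satisfies
\begin{equation}\label{euler}
dL_p(V(p))=L(p)+[c(p),L(p)]\qquad(p\in D).
\end{equation}
\end{lemma}

\begin{proof}
For $s\in[0,1]$ put
$$u_s=e^{-is\xi_1},\qquad v_s=e^He^{is\xi_2},\qquad L_s=L(s\xi_1,H,s\xi_2),\qquad \eta=\xi_1+e^H.\xi_2\in\fg .$$
Then $u_s^{-1}v_s=e^{L_s}k_s$ with $k_s\in K_\C$ smooth in $(s,p)$. Let $T=\ad L_s$, and let a prime denote $d/ds$. Taking right logarithmic derivatives gives
\begin{equation}\label{logder}
u_s^{-1}.(i\eta)=\frac{e^T-1}{T}L_s'+e^T(k_s'k_s^{-1}).
\end{equation}
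Since $\theta T\theta=-T$, even holomorphic functions of $T$ preserve $\fk_\C$ and $\fp_\C$, while odd ones interchange them. The function $1/z-1/\sinh z$ is odd and holomorphic on the strip $|\im z|<\pi$, which contains the spectrum of $T$. Therefore
$$y=\Bigl(\frac1T-\frac1{\sinh T}\Bigr)L_s'$$
lies in $\fk_\C$ and is smooth in $(s,p)$. Using $\sinh T=e^T-\cosh T$ we get
$$\frac{e^T-1}{T}L_s'=L_s'+\frac{\cosh T-1}{T}L_s'-\cosh(T)y+e^Ty .$$
Insert this in (\ref{logder}), apply $u_s$, and use $(u_s.L_s)'=u_s.(L_s'-i[\xi_1,L_s])$. The result is
\begin{equation}\label{gamma}
i\eta-(u_s.L_s)'=u_s.\gamma_1+v_s.\gamma_2,
\end{equation}
where
$$\gamma_1=i[\xi_1,L_s]+\frac{\cosh T-1}{T}L_s'-\cosh(T)y,\qquad
\gamma_2=k_s^{-1}.(y+k_s'k_s^{-1}).$$
Both $\gamma_j$ are smooth $\fk_\C$-valued functions of $(s,p)$ which vanish for $p=0$.

Next we replace $u_s,v_s$ on the right of (\ref{gamma}) by $u_1,v_1$, modulo $\fg$. For $\xi\in\hat\Omega$ and $S=\ad\xi$ define a real linear endomorphism of $\fk_\C$ by
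$$R_s(\xi)(x_1+ix_2)=\frac{\sin(sS)}{\sin S}\,x_1+i\,\frac{\cos(sS)}{\cos S}\,x_2\qquad(x_1,x_2\in\fk).$$
The two quotients are even functions, holomorphic near $(-\frac\pi2,\frac\pi2)$. So $R_s(\xi)=R_s(-\xi)$ is well defined and smooth in $(s,\xi)$. The imaginary part of $e^{is\xi}.(x_1+ix_2)$ with respect to $\fg$ is $\sin(sS)x_1+\cos(sS)x_2$. Hence
\begin{equation}\label{transport}
e^{is\xi}.\gamma-e^{i\xi}.R_s(\xi)\gamma\in\fg\qquad(\gamma\in\fk_\C).
\end{equation}
Put $c_j=\int_0^1R_s(\xi_j)\gamma_j\,ds$ and integrate (\ref{gamma}) over $[0,1]$. Since $L_0=H\in\fg$ and $e^H$ preserves $\fg$, it follows from (\ref{transport}) that
$$b:=u_1.(L(p)+c_1)+v_1.c_2-i\eta\ \in\ \fg .$$
The maps $b,c_1,c_2$ are smooth on $D$ and vanish at $0$.

Now consider the following two curves through $m(p)=e^{L(p)}k_1$:
$$x(\varepsilon)=e^{i(1+\varepsilon)\xi_1}e^{\varepsilon b}e^He^{i(1+\varepsilon)\xi_2},\qquad
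\tilde x(\varepsilon)=e^{\varepsilon c_1}e^{(1+\varepsilon)L(p)}k_1e^{\varepsilon c_2}.$$
Their right logarithmic derivatives at $0$ are $u_1^{-1}.(i\eta+b)$ and $c_1+L(p)+m(p).c_2$. These agree by the definition of $b$. Thus the derivative of $\Log x(\varepsilon)$ at $0$ equals that of $\Log\tilde x(\varepsilon)$, which is $L(p)+[c_1,L(p)]$. As $b\in\fg$, we can write $e^{\varepsilon b}e^H=e^{H(\varepsilon)}k(\varepsilon)$ according to $G=\exp(\fp)K$. Then
$$\Log x(\varepsilon)=L\bigl((1+\varepsilon)\xi_1,\ H(\varepsilon),\ (1+\varepsilon)\,k(\varepsilon).\xi_2\bigr).$$
So (\ref{euler}) holds if $h$ and $a$ are the derivatives of $H(\varepsilon)$ and $k(\varepsilon)$ at $0$, and $c=c_1$.
\end{proof}

The second lemma will show that the flow is complete. Its proof is a variant of the familiar comparison of norms and eigenvalues for transversal products (cf.\ \cite{Be}). We write $r(\cdot)$ for the spectral radius.

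\begin{lemma}\label{proper}
Let $C\subseteq\hat\Omega$ be compact and let $\tau$ be an irreducible holomorphic representation of $G_\C$, with a $U$-invariant inner product. There is a $\delta>0$ such that
$$\delta\,\|\tau(e^H)\|^2\leq r\bigl(\tau(e^{2L(p)})\bigr)\leq\|\tau(e^H)\|^2
\qquad(p\in C\times\fp\times C).$$
In particular, $H$ is bounded on every subset of $C\times\fp\times C$ on which $\chi\circ L$ is bounded.
\end{lemma}

\begin{proof}
We may assume that $C$ is $K$-invariant and $H$ is dominant. The element $e^{2L(p)}$ is conjugate to $e^He^{2i\xi_2}e^He^{2i\xi_1}$, and $e^{2i\xi_j}\in U$. This gives the upper bound.

Suppose that the lower bound fails. Then there is a sequence $p_n$ such that, with $Q_n=\tau(e^{H_n})/\|\tau(e^{H_n})\|$,
$$r\bigl(Q_n\tau(e^{2i\xi_{2,n}})Q_n\tau(e^{2i\xi_{1,n}})\bigr)\to0 .$$
Passing to a subsequence, assume that $\xi_{j,n}\to\xi_j\in C$ and that $\beta(H_n)$ converges in $[0,\infty]$ for every simple root $\beta\in\Delta$. Let $\mu$ be the highest weight. On the weight space of $\mu-\sum n_\beta\beta$ the operator $Q_n$ is the scalar $\prod e^{-n_\beta\beta(H_n)}$. So $Q_n$ converges to an operator $Q$. Its image $\cV_1\neq0$ is the sum of the weight spaces having $n_\beta=0$ whenever $\beta(H_n)\to\infty$. Its kernel $\cV_0$ is the sum of the other weight spaces.

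The space $\cV_1$ is stable under $\exp(\fh_\C)N^+$, and $\cV_0$ is stable under $N^-$. By (\ref{cc}) we have $e^{2i\xi_j}\in N^-\exp(\fh_\C)N^+$, hence $\tau(e^{2i\xi_j})\cV_1\cap\cV_0=0$. So both operators $Q\tau(e^{2i\xi_j})$ restrict to automorphisms of $\cV_1$. Their product therefore has positive spectral radius, which contradicts the continuity of $r$.

The last assertion follows because $r(\tau(e^{2L(p)}))$ is a continuous function of $\chi(L(p))$, for every $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
The terms of first order in (\ref{euler}) give $\ell(\xi_1,dh_0(p),\xi_2)=\ell(p)$, that is, $dh_0(p)=H$. Hence $V(p)-p$ vanishes to second order at $0$. It follows that
$$E_t(p)=\frac{V(tp)-tp}{t^2},\quad \Lambda_t(p)=\frac{L(tp)}t,\quad
\tilde a_t(p)=\frac{a(tp)}t,\quad \tilde c_t(p)=\frac{c(tp)}t$$
extend smoothly to $[0,1]\times D$, with $\Lambda_0=\ell$ and $\Lambda_1=L$.

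Let $p_t=(\xi_{1,t},H_t,\xi_{2,t})$ solve $\dot p_t=E_t(p_t)$ on a subinterval of $[0,1]$. Then $\xi_{1,t}$ is constant and $\dot\xi_{2,t}=[\tilde a_t(p_t),\xi_{2,t}]$, so $\xi_{2,t}$ stays in one $K$-orbit. For $t>0$ we have $\frac d{dt}(tp_t)=t^{-1}V(tp_t)$, and (\ref{euler}) yields
\begin{equation}\label{lax}
\frac d{dt}\Lambda_t(p_t)=[\tilde c_t(p_t),\Lambda_t(p_t)].
\end{equation}
By continuity this also holds at $t=0$. In particular $\chi(\Lambda_t(p_t))$ is constant.

We claim that $H_t$ is bounded. Otherwise there are $t_n>0$ with $|H_{t_n}|\to\infty$. Lemma \ref{proper}, applied to the points $t_np_{t_n}$, shows that $t_nH_{t_n}$ is bounded. So $t_n\to0$, and we may assume that $t_np_{t_n}\to(0,H,0)$. Then
$$\chi(H)=\lim\chi\bigl(t_n\Lambda_{t_n}(p_{t_n})\bigr)=0,$$
and hence $H=0$. Taylor expansion of $L$ at $0$ now gives
$$\frac{\Lambda_{t_n}(p_{t_n})}{|H_{t_n}|}=\frac{\ell(p_{t_n})}{|H_{t_n}|}+O(t_n|H_{t_n}|).$$
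The right side accumulates at a unit vector of $\fp$, whereas $\chi$ of the left side tends to $0$. This is impossible, because $\chi$ has no zero on $\fp\setminus\{0\}$. The claim follows.

Thus every solution stays in a compact subset of $D$ and extends to all of $[0,1]$, whatever its initial time. Therefore $\Psi:p_0\mapsto p_1$ is a diffeomorphism of $D$. Let $\kappa_t\in K_\C$ solve $\dot\kappa_t\kappa_t^{-1}=\tilde c_t(p_t)$ with $\kappa_0={\bf 1}$, and put $\kappa(p_0)=\kappa_1$. Then (\ref{lax}) gives (\ref{psi}). In particular $\ell(D)\subseteq\cU$.

Finally, $\Psi$ maps $D'=K.Y_1\times\fp\times K.Y_2$ onto itself, so $K_\C m(D')K_\C=K_\C\exp(\ell(D'))K_\C$. From $G=\exp(\fp)K$ we get $Km(D')K=Ke^{iY_1}Ge^{iY_2}K$. This proves (\ref{main}).
\end{proof}

\begin{remark}
One cannot replace $\Omega$ by its closure. Take $G=SL(2,\R)$, $Y_1=0$ and $Y_2=\diag(\frac\pi4,-\frac\pi4)$. Then $ge^{2iY_2}g^t$ has purely imaginary trace for all $g\in G$. But $\fp+iY_2$ contains a nilpotent element $\zeta$, and $e^{2\zeta}$ has trace $2$.
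\end{remark}

\section{An exact convexity theorem}

For $Z\in\fa_\C$ let $\fk_Z$ and $\fp_Z$ be the centralizers of $Z$ in $\fk$ and $\fp$. Let $\fk_Z^\perp\subseteq\fk$ and $\fp_Z^\perp\subseteq\fp$ be their orthogonal complements, and let $\pr_Z:\fp\to\fp_Z$ be the orthogonal projection.

\begin{theorem}\label{conv}
Let $Y_1,Y_2\in\Omega$ be dominant.
\begin{enumerate}
\item $P(e^{iY_1}Ge^{iY_2})=\bigl(\fa+i\conv(\cW(Y_1+Y_2))\bigr)/\cW$.
\item The double cosets in $K_\C A_\C K_\C$ which meet $e^{iY_1}Ge^{iY_2}$ are precisely the sets $K_\C e^ZK_\C$ with $Z\in\fa_\C$ and
\begin{equation}\label{crit}
\im Z\in\pr_Z(K.Y_1+K.Y_2).
\end{equation}
Condition {\rm(\ref{crit})} implies $\im Z\in\conv(\cW(Y_1+Y_2))$, and for regular $Z$ the two conditions are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\cS=K.Y_1+K.Y_2$ and $\Gamma=\conv(\cW(Y_1+Y_2))\subseteq2\Omega$. By Kostant's linear convexity theorem \cite{Ko}, the orthogonal projection of $\cS$ to $\fa$ is $\conv(\cW Y_1)+\conv(\cW Y_2)$. This set equals $\Gamma$, since both sets are $\cW$-invariant and have support function $\lambda(Y_1+Y_2)$ at dominant $\lambda\in\fa^*$. We have $\fa\subseteq\fp_Z$, with equality for regular $Z$. This gives the last sentence of (2).

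By Section 2, a double coset in $K_\C A_\C K_\C$ which meets $e^{iY_1}Ge^{iY_2}$ has the form $K_\C e^ZK_\C$ with $Z\in\fa+2i\Omega$. For any such $Z$, applying $\Log$ to (\ref{main}) shows that $K_\C e^ZK_\C$ meets $e^{iY_1}Ge^{iY_2}$ if and only if $\im(K_\C.Z)$ meets $\cS$. As $\cS$ is $K$-invariant, Lemma \ref{linear} below shows that this is equivalent to (\ref{crit}). This proves (2).

By (\ref{main}), the left side of (1) is $\chi(\fp+i\cS)$. Since $\cS$ is compact, (\ref{killing}) shows that $\chi$ is proper on $\fp+i\cS$, so the image is closed. For each $\xi\in\cS$ the set $\fp+i\xi$ is Zariski dense in $\fp_\C$, so the conjugates of regular elements of $\fa_\C$ form a dense subset of it. Hence $\chi(\fp+i\cS)$ is the closure of its set of regular points. By (2) these are the regular points of $(\fa+i\Gamma)/\cW$. They are dense in $(\fa+i\Gamma)/\cW$, as one sees by varying the real part.
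\end{proof}

The following lemma is related to the extension of the Kostant--Sekiguchi correspondence to non-nilpotent orbits (cf.\ \cite{Bi}). We give a direct proof.

\begin{lemma}\label{linear}
For every $Z\in\fa_\C$ one has $\im(K_\C.Z)=K.(\im Z+\fp_Z^\perp)$.
\end{lemma}

\begin{proof}
We use induction on $\dim\fg$, the case $\fp=0$ being trivial. For $0\neq\eta\in\fa$ the centralizer $\fg_\eta=\fk_\eta+\fp_\eta$ is a proper reductive subalgebra containing $\fa$. Let $K_\eta$ and $K_{\eta,\C}$ be the analytic subgroups belonging to $\fk_\eta$ and its complexification. By induction the lemma holds for $[\fg_\eta,\fg_\eta]$. It then holds for $\fg_\eta$, since the central component of $Z$ translates both sides by the same vector.

Write $Z=H_1+iY$. Choose $H_0\in H_1+\R Y$ so that a root vanishes on $H_0$ only if it vanishes on $Z$. For $t\in[0,1]$ put
$$H_t=(1-t)H_0+tH_1,\qquad Z_t=H_t+itY .$$
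All $Z_t$ have the same centralizer as $Z$. For $t>0$ define $F_t:K\times\fk\to\fp$ by
$$F_t(k,u)=\frac1t\im(ke^{itu}.Z_t)=k.\Bigl(\cos(t\ad u)Y+\frac{\sin(t\ad u)}{t}H_t\Bigr).$$
This family extends smoothly to $t=0$, with $F_0(k,u)=k.(Y+[u,H_0])$. Let $S_t$ be the image of $F_t$. Then
$$S_0=K.(Y+\fp_Z^\perp),\qquad S_t=\im(K_\C.t^{-1}Z_t)\quad(t>0).$$
Let $S_t^\eta\subseteq S_t$ be the analogous sets for $\fg_\eta$. The lemma for $\fg_\eta$, applied to $t^{-1}Z_t$, says that $S_t^\eta$ does not depend on $t$.

Fix $\xi\in\fp$ and let $J=\{t\in[0,1]:\xi\in S_t\}$. It suffices to show that $J$ is closed and open. Note that $J$ does not change if $\xi$ is replaced by a $K$-conjugate.

\smallskip{\it $J$ is closed.} Mostow's decomposition \cite{M} reads $K_\C=K\exp(i\fk_Z^\perp)\exp(i\fk_Z)$. Hence $S_t=F_t(K\times\fk_Z^\perp)$ for $t>0$, and this is clear for $t=0$. So it is enough to find $\delta>0$ with
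\begin{equation}\label{coercive}
|F_t(k,u)|\geq\delta|u|\qquad(t\in[0,1],\ k\in K,\ u\in\fk_Z^\perp).
\end{equation}
The operator $M=i\ad u$ is self-adjoint on $\fp_\C$; let $M_+$ be its positive part. As $[Z_t,\overline{Z_t}]=0$, we have $\langle MZ_t,Z_t\rangle=0$. Using (\ref{killing}), the invariance of $B$, and $e^x-1-x\geq\frac12\max(x,0)^2$, we obtain
$$2t^2|F_t(k,u)|^2\geq|e^{tM}Z_t|^2-|Z_t|^2
=\langle(e^{2tM}-1-2tM)Z_t,Z_t\rangle\geq2t^2|M_+Z_t|^2 .$$
Thus $|F_t(k,u)|\geq|M_+Z_t|$, also for $t=0$ by continuity. If $M_+Z_t=0$, then $\langle MZ_t,Z_t\rangle=0$ forces $MZ_t=0$, that is, $u\in\fk_Z$. Since $|M_+Z_t|$ is continuous in $(t,u)$ and positively homogeneous in $u$, (\ref{coercive}) follows by compactness.

\smallskip{\it $J$ is open.} Let $\xi=F_t(k,u)$. If $F_t$ is submersive at $(k,u)$, then $J$ is a neighborhood of $t$ by the implicit function theorem. Otherwise some $0\neq\eta\in\fp$ is orthogonal to the image of the differential. We show that, after conjugation by $K$, one has $\eta\in\fa$ and $\xi\in S_t^\eta$. This gives $J=[0,1]$.

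Let $t>0$ and $\zeta=ke^{itu}.Z_t$. Since $(k,u)\mapsto ke^{itu}$ is a diffeomorphism onto $K_\C$, the image of the differential is
$$\im[\fk_\C,\zeta]=[\fk,\re\zeta]+[\fk,\im\zeta].$$
Hence $[\eta,\zeta]=0$. Conjugating by $K$, we may assume $\eta\in\fa$. The semisimple element $\zeta$ of $(\fp_\eta)_\C$ is $K_{\eta,\C}$-conjugate to an element of $\fa_\C$, which must be $wZ_t$ for some $w\in\cW$. After conjugating $\xi$, $\zeta$ and $\eta$ by a representative of $w^{-1}$ in $K$, we have $\zeta\in K_{\eta,\C}.Z_t$. Thus $\xi\in S_t^\eta$.

Let $t=0$. We may assume $k={\bf 1}$. The image of the differential is $[\fk,\xi]+[\fk,H_0]$, so $\eta\in\fp_Z$ and $[\eta,\xi]=0$. The group $\exp\fk_Z$ preserves $Y+\fp_Z^\perp$ and can be used to move $\eta$ into $\fa$. Then $\xi\in Y+(\fp_Z^\perp\cap\fp_\eta)\subseteq S_0^\eta$.
\end{proof}

\begin{example}
Let $G=SL(n,\R)$ and let $Y=\diag(y_1,\dots,y_n)$ have trace zero, with $y_1\geq\dots\geq y_n$ and $y_1-y_n<\frac\pi2$. By Theorem \ref{lin} the two families
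$$\{ge^{2iY}g^t:\ g\in G\},\qquad \{e^{2(H+iY)}:\ H\text{ real symmetric},\ \operatorname{tr}H=0\}$$
meet the same $SO(n,\C)$-conjugacy classes. By Theorem \ref{conv}(1) their spectra are exactly the tuples $(e^{2z_1},\dots,e^{2z_n})$ such that $\sum z_j=0$ and $(\im z_j)$ is majorized by $(y_j)$.

Now let $n=3$ and $Z=\diag(z,z,-2z)$ with $z\neq0$. The majorization condition reads $-\frac12y_1\leq\im z\leq-\frac12y_3$. Condition (\ref{crit}) asks for a real symmetric matrix with eigenvalues $y_1,y_2,y_3$ whose upper left $2\times2$ block is the scalar $\im z$. Interlacing forces $\im z=y_2$. This value is attained, by a rotation in the plane of the eigenvectors for $y_1$ and $y_3$. So the spectrum of $e^{2Z}$ occurs for $\im z$ in the whole interval, but it occurs for a diagonalizable matrix $ge^{2iY}g^t$ only when $\im z=y_2$.
\end{example}

\section{Sharp bounds for spherical functions}

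Let $\phi_\lambda$ be the spherical function on $G$ with parameter $\lambda\in\fa_\C^*$. By \cite[\S4]{KS} the function $H\mapsto\phi_\lambda(e^H)$ extends to a $\cW$-invariant holomorphic function $f_\lambda$ on $\fa+2i\Omega$. Hence $\tilde\phi_\lambda=f_\lambda\circ P$ is a holomorphic $K_\C$-bi-invariant extension of $\phi_\lambda$ to $\cE$ (cf.\ \cite[Prop.\ 2.1.1]{K}). If $\phi_\lambda$ is positive definite, then $\tilde\phi_\lambda$ is bounded on $\Xi$ by \cite[Th.\ 5.2]{KO1} and \cite[Th.\ 2.3.1]{K}. We can now give its exact range and maximum on every pair of orbits.

\begin{theorem}\label{sph}
Let $Y_1,Y_2\in\Omega$ be dominant and $\lambda\in\fa_\C^*$. Then
$$\tilde\phi_\lambda(e^{iY_1}Ge^{iY_2})=f_\lambda\bigl(\fa+i\conv(\cW(Y_1+Y_2))\bigr).$$
If $\phi_\lambda$ is positive definite, then
$$\max_{g\in G}|\tilde\phi_\lambda(e^{iY_1}ge^{iY_2})|=\tilde\phi_\lambda(e^{i(Y_1+Y_2)}).$$
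\end{theorem}

\begin{proof}
The first formula follows from Theorem \ref{conv}(1). Let $\phi_\lambda$ be positive definite. By Bochner's theorem, $f_\lambda(H)=\int_{\fa^*}e^{i\nu(H)}\,d\sigma(\nu)$ for $H\in\fa$, with a probability measure $\sigma$. A characteristic function which extends holomorphically to a horizontal strip around $\R$ is given there by its absolutely convergent Fourier integral \cite[Th.\ 7.1.1]{L}. Applied to $z\mapsto f_\lambda(zY)$, this shows that $\int e^{-\nu(Y)}d\sigma(\nu)<\infty$ for $Y\in2\Omega$. So the integral represents $f_\lambda$ on $\fa+2i\Omega$, and
$$|f_\lambda(H+iY)|\leq f_\lambda(iY)=\int_{\fa^*}e^{-\nu(Y)}\,d\sigma(\nu)$$
(for tempered $\lambda$ the inequality appears in \cite[\S2]{KOS}). The right side is convex and $\cW$-invariant in $Y$. Its maximum on $\conv(\cW(Y_1+Y_2))$ is therefore attained at $Y_1+Y_2$. This gives the bound, and equality holds for $g={\bf 1}$.
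\end{proof}

\begin{remark}
The first formula holds for every function which factors through $P$. Thus if such a function has no zero on the single orbit $Ge^{iY}$, $Y\in\Omega$, then it has none on $G\exp(i\conv(\cW Y))$. This uses both inclusions in Theorem \ref{conv}(1).
\end{remark}

\section{A two-sided estimate for the middle projection}

By Theorem \ref{conv} the real part of $P(e^{iY_1}ge^{iY_2})$ is unrestricted as $g$ ranges over $G$. For a given $g$ it is determined, up to a bounded error, by the Cartan projection of $g$.

\begin{prop}
Let $C\subseteq\Omega$ be compact. There is an $R>0$ with the following property. Let $Y_1,Y_2\in C$ and $g\in Ke^HK$ with $H\in\fa$ dominant, and let $Z$ represent $P(e^{iY_1}ge^{iY_2})$, with $\re Z$ dominant. Then
$$\re Z\in\conv(\cW H)\qquad\text{and}\qquad|H-\re Z|\leq R .$$
\end{prop}

For $G=SL(2,\R)$ and $Y_1=0$ the first assertion is \cite[Prop.\ 6.1]{KO1}.

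\begin{proof}
We have $e^{iY_1}ge^{iY_2}\in Km(\xi_1,H,\xi_2)K$ with $\xi_j\in K.C$. If $\tau$ has highest weight $\mu$, then $\|\tau(e^H)\|=e^{\mu(H)}$ and $r(\tau(e^{2Z}))=e^{2\mu(\re Z)}$. So Lemma \ref{proper} gives
$$0\leq\mu(H-\re Z)\leq-\tfrac12\log\delta .$$
Letting $\mu$ run through the fundamental weights proves the second assertion. A dominant $\lambda\in\fa^*$, extended by zero on $\fh\cap i\fk$, is a non-negative combination of the fundamental weights. Hence $\lambda(\re Z)\leq\lambda(H)$ for all such $\lambda$, which is the first assertion.
\end{proof}

\end{document}
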